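\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\title[Vanishing viscosity control with hyperbolic trapping]{Uniform controllability in logarithmic time for transport-diffusion equations with hyperbolic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

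\begin{abstract}
The cost of null control of a transport-diffusion equation with viscosity $\eps$ is exponentially large in $1/\eps$, in every fixed time, as soon as one trajectory stays away from the control region. We show that for analytic, time-periodic, incompressible flows on a torus whose uncontrolled trajectories form a hyperbolic set, the cost becomes bounded after a time $C\log(1/\eps)$. This order is optimal. There is no restriction on the dimension or on the size of the hyperbolic set. For compressible flows, including Morse--Smale gradient flows controlled near their sinks, we prove that the logarithm of the cost is at most $C\eps^{-1}e^{-T/C}+C\log(1/\eps)$ in time $T$. The proof combines analytic regularity in the unstable directions with a Holmgren theorem for sequences of solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the time needed to drive a transport-diffusion equation to zero at a cost which stays bounded as the viscosity vanishes, when the transport equation itself is not controllable. We determine the order of this time when the obstruction is a hyperbolic set.

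Let $\TT=\rr^d/2\pi\zz^d$ and let $\omega\subsetneq\TT$ be a non-empty open set. Let $b(t,x)$ be a real vector field on $\TT$, $1$-periodic in $t$ and analytic in $x$. Precisely, we ask that $[0,1]$ split into finitely many intervals, on the closure of each of which $b$ extends to a $C^1$ function of $(t,z)$, holomorphic in $z$ in a strip $|{\rm Im}\,z|<r_0$. Let $f$ be an analytic diffeomorphism of $\TT$. For small $\eps>0$ we consider
\begin{equation}\label{eq}
\pl_tu+b\cdot\nabla u=\eps\Delta u,\qquad u(n^+)=u(n)\circ f^{-1}\quad (n\in\zz).
\end{equation}
The usual transport-diffusion equation is the case $f={\rm id}$. The case $b=0$ is the pulsed diffusion used in the theory of mixing \cite{FeIy}. Let $\mc{C}(T,\eps)$ be the best constant such that all solutions satisfy
\[\|u(T)\|_{L^2(\TT)}\le \mc{C}(T,\eps)\|u\|_{L^2((0,T)\times\omega)}.\]
By duality, this is the \emph{cost of null control} of the adjoint system. For instance, if $f={\rm id}$, it is the smallest constant such that each $y(0)\in L^2$ can be driven to $y(T)=0$ through
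\[\pl_ty-\divv(b(T-t,\cdot)y)=\eps\Delta y+\mathbf{1}_\omega h,\qquad \|h\|_{L^2}\le\mc{C}(T,\eps)\|y(0)\|_{L^2}.\]

Denote by $\varphi_{t,s}$ the flow from time $s$ to time $t$, which follows $b$ and applies $f$ just after each integer time. Put $\varphi_t:=\varphi_{t,0}$ and $F:=\varphi_1$. The \emph{trapped set} is the compact $F$-invariant set
\[K:=\{x\in\TT\mid \varphi_t(x)\notin\omega\ \text{ for all }t\in\rr\}.\]
It is \emph{hyperbolic} if there is a continuous invariant splitting $E_u\oplus E_s$ of the tangent bundle over $K$ such that $dF^n|_{E_s}$ and $dF^{-n}|_{E_u}$ decay exponentially as $n\to+\infty$.

Our main result is the following.
\begin{theo}\label{th1}
Assume that $\divv b=0$, that $f$ preserves volume, and that $K$ is hyperbolic. There is $C>0$ such that, for all small $\eps$,
\[\mc{C}(T,\eps)\le C\qquad\text{if } T\ge C\log(1/\eps).\]
If moreover some trajectory stays at a positive distance from $\omega$, then
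\[\mc{C}(T,\eps)\ge \exp(\eps^{-1/2})\qquad\text{if } 1\le T\le C^{-1}\log(1/\eps).\]
\end{theo}

If $b=0$ and $f$ is a volume preserving analytic Anosov diffeomorphism, the upper bound holds for \emph{every} non-empty open set $\omega$. For an example with $f={\rm id}$, take the alternating sine flow in dimension $2$. Here $b=(2a\sin x_2,0)$ during the first half of the period and $b=(0,2a\sin x_1)$ during the second half, with $a\ge10$. Let $\omega$ consist of the four small squares where $|\cos x_1|<3/a$ and $|\cos x_2|<3/a$. A point with $|\cos x_2|<3/a$ crosses $\omega$ during the horizontal shear, and likewise for the vertical one. Along $K$, the differential is therefore an alternating product of horizontal and vertical shear matrices with off-diagonal entries of modulus at least $3$. By the cone criterion $K$ is hyperbolic. The origin is fixed, so both parts of the theorem apply.

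The behaviour of the cost as $\eps\to0$ was first studied by Coron--Guerrero \cite{CoGu} on an interval, and by Guerrero--Lebeau \cite{GuLe} for general drifts in bounded domains. It is shown in \cite{GuLe} that the cost is bounded, for $T$ large, under a flushing condition which on the torus amounts to $K=\emptyset$. It is also shown there that a single trajectory avoiding $\overline\omega$ forces a cost at least $e^{c(T)/\eps}$. Later work includes bounds on the uniform control time for gradient fields by Laurent--L\'eautaud \cite{LaLe1,LaLe2}, other boundary conditions \cite{EBBM}, linearized viscous shocks \cite{La}, and the exact times in the Coron--Guerrero problem, found by Koike--Laheurte \cite{KoLa}. These results look for a control time independent of $\eps$. They leave open how long one must wait when the flushing condition fails, and we know of no earlier answer for a chaotic trapped set. Theorem \ref{th1} can be compared with the logarithmic losses caused by hyperbolic trapping of waves \cite{NoZw}, but it needs no pressure condition.

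The logarithm does not follow from enhanced dissipation. Carleman estimates give the cost $e^{C/\eps}$, and decay at a fixed exponential rate needs a time of order $1/\eps$ to compensate for it. We have to show that the \emph{logarithm} of the cost decays exponentially in time.

Let us outline the argument. We measure the solution in an ultradistribution norm whose order is adapted to its current size. We show that if it is much larger than its observation, then the logarithm of this norm drops by a fixed factor in bounded time. If this failed, we would get a sequence of solutions $v$ and a parameter $\sigma\to\infty$ such that $v$ has size $\mc{O}(e^{C\sigma^2})$, whereas its observation is $\mc{O}(e^{-M\sigma^2})$ for every $M$. Such a sequence has a support $\Sigma$, as a distribution does, and $\Sigma$ consists of points which have never visited $\omega$. Following wave packets backwards until they reach either $\omega$ or the frequency $1/\eps$, we find that $v$ is uniformly analytic in the unstable directions. By a version of Holmgren's theorem, the exterior normals of $\Sigma$ then annihilate these directions. If $\Sigma\neq\emptyset$, this produces an attractor inside $K$, which is impossible. The argument uses no regularity of the invariant foliations.

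Several ingredients are borrowed. Arguing by contradiction with a limit object carried by the outgoing set, and playing its unstable regularity against the dynamics, is the scheme applied to semiclassical measures by Dyatlov \cite{Dy} and Ceki\'c--Guillarmou \cite{CeGu}. That unstable regularity constrains supports was shown for Ruelle resonant states by Weich \cite{We}. The phase space analysis of transfer operators goes back to \cite{FRS}. It was made uniform in the viscosity in \cite{DyZw}, and carried out in analytic and Gevrey classes in \cite{GBJe,Je}. Our Holmgren argument adapts the FBI proof \cite{Sj} of \cite[Theorem 8.5.6]{Ho}.

Most of the proof needs neither incompressibility nor a hyperbolic splitting. Call a non-empty compact set $Z$ an \emph{attractor} if there are $p\ge1$ and an open set $U$ with $F^p(\overline U)\subset U$ and $Z=\bigcap_{n\ge0}F^{np}(U)$. Consider the following assumptions.
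\begin{itemize}
\item[(H1)] No non-zero covector based on $K$ has a bounded two-sided orbit under the cotangent lift of $F$.
\item[(H2)] $K$ contains no attractor.
\end{itemize}

\begin{theo}\label{th2}
If {\rm (H1)} and {\rm (H2)} hold, there is $C>0$ such that, for all small $\eps$ and all $T\ge1$,
\begin{equation}\label{upper}
\mc{C}(T,\eps)\le \eps^{-C}\exp\big(Ce^{-T/C}/\eps\big).
\end{equation}
Conversely, without {\rm (H1)} or {\rm (H2)}, the following bounds hold for some $c,C>0$ and all $T\geq 1$.
\begin{itemize}
\item[(a)] If some trajectory stays at a positive distance from $\omega$, then $\mc{C}(T,\eps)\ge\exp(ce^{-CT}/\eps-CT)$.
\item[(b)] If the trajectories issued from an attractor stay at a positive distance from $\omega$, then $\mc{C}(T,\eps)\ge\exp(c/\eps-CT)$.
\end{itemize}
\end{theo}

A covector with a bounded orbit annihilates all vectors which tend to $0$ in the future or in the past. So (H1) holds if $K$ is hyperbolic. It also holds if $f={\rm id}$ and $b$ is a steady Morse--Smale gradient field, and in that case (H2) says that $\omega$ contains all the sinks. By (b), no sink can be left outside $\overline\omega$. On the other hand, (H1) excludes trapped closed orbits of steady fields, because of their neutral direction, and we prove no upper bound for them. We do not know whether analyticity can be dropped, or whether the factor $\eps^{-C}$ is needed for compressible flows.

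\section{Trapped set, norms and wave packets}

Constants $c,C>0$ may change from line to line. They never depend on $\eps\in(0,\frac12]$, on $\sigma\ge1$, on frequencies or on the solution. For $\alpha=(x,\xi)\in T^*\TT=\TT\times\rr^d$ we write $|\alpha|:=|\xi|$ and
\[B_\delta(\alpha):=\{(x',\xi')\mid \dist(x,x')<\delta,\ |\xi'-\xi|<\delta|\xi|\}.\]
The lift of a diffeomorphism $\varphi$ is $\tilde\varphi(x,\xi):=(\varphi(x),(d\varphi(x)^{-1})^T\xi)$.

\subsection{Dynamics near the trapped set}
We record a consequence of compactness.
\begin{equation}\label{exit}
\begin{minipage}{0.86\textwidth}
For each open $U\supset K$ there are $\ell\in\nn$, $t_0>0$ and an open set $\omega_0\Subset\omega$ such that the trajectory of every $x\notin U$ stays in $\omega_0$ during a closed subinterval of $[-\ell,\ell]$ of length $t_0$.
\end{minipage}
\end{equation}
Given $m\in\nn$, $t_0>0$ and an open set $\omega_1\Subset\omega$, we say that $x$ is \emph{flushed} if $\varphi_t(x)\in\omega_1$ for all $t$ in some subinterval of $[-m,0]$ of length $t_0/2$. A covector is flushed if its base point is. Let $\kappa$ be the lift of $F^m$, and put
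\[\mc{G}:=\{\beta\in T^*\TT\setminus0\mid \beta\text{ is flushed or }|\kappa^{-1}\beta|\ge|\beta|/64\}.\]

\begin{lemm}\label{l:cone}
Assume {\rm (H1)}. One can choose $m,t_0,\omega_1$ and $\delta_0\in(0,\frac14]$ with the following property. If $\beta\in\mc{G}$, $\alpha\in B_{\delta_0}(\kappa^{-1}\beta)$, and neither $\alpha$ nor $\beta$ is flushed, then $|\kappa^{-1}\alpha|\ge8|\alpha|$.
\end{lemm}
\begin{proof}
The first part is the standard argument for quasi-Anosov cocycles \cite{Ma}. By (H1) and compactness, there are $p\in\nn$ and an open set $U\supset K$ such that $\max_{|i|\le p}|\tilde F^i\gamma|\ge2|\gamma|$ for all covectors $\gamma$ over $U$. Take $\ell,t_0,\omega_0$ from \eqref{exit}, and let $\omega_0\Subset\omega_1\Subset\omega$.

Suppose that the trajectory of $y$ does not stay in $\omega_0$ during any subinterval of $[-m,m]$ of length $t_0$. Then $F^i(y)\in U$ for $|i|\le m-\ell$. Let $\gamma\ne0$ be based at $y$. Starting at $i=0$, we can repeatedly change $i$ by at most $p$ so as to double $|\tilde F^i\gamma|$, until $|i|>m-\ell$. This takes at least $(m-\ell)/p$ steps, and it ends within $\ell+p$ of $\pm m$. Hence, if $m$ is fixed large enough,
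\begin{equation}\label{convex}
\max(|\kappa\gamma|,|\kappa^{-1}\gamma|)\ge C^{-\ell-p}\,2^{(m-\ell)/p}|\gamma|\ge100|\gamma|.
\end{equation}
If $\delta_0$ is small and $\alpha,\beta$ are not flushed, this applies to $\gamma=\kappa^{-1}\beta$. Since $|\kappa\gamma|\le64|\gamma|$, we get $|\kappa^{-1}\gamma|\ge100|\gamma|$. The claim follows by uniform continuity, after decreasing $\delta_0$.
\end{proof}

We fix these choices, and introduce the closed sets
\begin{align*}
\Gamma&:=\{x\in\TT\mid\varphi_t(x)\notin\omega\ \text{ for all }t\le0\},\\
\mc{N}&:=\{\beta\in T^*\TT\mid|\kappa^{-j-1}\beta|\le|\kappa^{-j}\beta|/64\ \text{ for all }j\ge0\}.
\end{align*}
An \emph{exterior normal} of a closed set $\Sigma$ is a non-zero covector $(x,dg(x))$, where $g$ is $C^2$ and $g|_\Sigma$ has a local maximum at $x\in\Sigma$. This notion is invariant under diffeomorphisms. For $|\nu|=1$ and $x\in\Sigma$, the covector $(x,\nu)$ is an exterior normal exactly when the open ball $B(x+r\nu,r)$ misses $\Sigma$ for small $r>0$.

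\begin{lemm}\label{l:attr}
{\rm (i)} Let $Z\neq\emptyset$ be compact and invariant under $G=F^p$. If $|\tilde G^{-1}\beta|\le|\beta|/4$ for all exterior normals $\beta$ of $Z$, then $Z$ is an attractor.

{\rm (ii)} Assume {\rm (H1)} and {\rm (H2)}. If $\Sigma\subset\Gamma$ is closed and all its exterior normals lie in $\mc{N}$, then $\Sigma=\emptyset$.
\end{lemm}
\begin{proof}
(i) Write a point near $Z$ as $w=z+e$, with $z\in Z$ and $|e|=\dist(w,Z)$. The function $h(t):=\dist(G(z+te),Z)$ is Lipschitz and $h(0)=0$. Suppose that $h(t)>0$ and that $h'(t)$ exists. Let $z'\in Z$ be closest to $G(z+te)$, and let $\nu$ be the unit vector pointing from $z'$ to $G(z+te)$. Then $(z',\nu)$ is an exterior normal. Since $h(s)\le|G(z+se)-z'|$ with equality at $s=t$, and since $G^{-1}(z')=z+\mc{O}(|e|)$,
\[h'(t)=\nu\cdot dG(z+te)e\le\big(\tfrac14+\mc{O}(|e|)\big)|e|.\]
Thus $\dist(G(w),Z)\le\frac12\dist(w,Z)$ near $Z$, and $Z$ is an attractor.

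(ii) Suppose that $\Sigma\ne\emptyset$, and let $Z:=\bigcap_{j}\overline{\bigcup_{n\ge j}F^{-nm}(\Sigma)}$. This set is non-empty, compact and $F^m$-invariant. It lies in $K$, because the closed sets $F^{-nm}(\Gamma)$ decrease to $K$. The exterior normals of $F^{-nm}(\Sigma)$ lie in $\kappa^{-n}\mc{N}\subset\mc{N}$.

Let $(z,dg(z))$ be an exterior normal of $Z$. Subtracting $|x-z|^2$ from $g$, we may assume that $z$ is the only maximum point of $g$ on $Z\cap\overline B$, for a small ball $B$ around $z$. Choose $n_i\to\infty$ with $\dist(z,F^{-n_im}(\Sigma))\to0$, and let $z_i$ maximize $g$ on $F^{-n_im}(\Sigma)\cap\overline B$. Each limit point $z'$ of $(z_i)$ lies in $Z\cap\overline B$ and satisfies $g(z')\ge g(z)$, so $z_i\to z$. Hence $(z_i,dg(z_i))\in\mc{N}$ for large $i$, and $(z,dg(z))\in\mc{N}$. By (i), $Z$ is an attractor, against (H2).
\end{proof}

\subsection{Gevrey norms and the FBI transform}
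For $u=\sum_{k\in\zz^d}\hat u(k)e^{ik\cdot x}$ and $\sigma\ge1$, define
\[\|u\|_\sigma:=\sum_ke^{\sigma|k|^{1/2}}|\hat u(k)|,\qquad [u]_\sigma:=\sup_ke^{-\sigma|k|^{1/2}}|\hat u(k)|.\]
Then $\|gg'\|_\sigma\le\|g\|_\sigma\|g'\|_\sigma$, and the $L^2$ product satisfies $|\langle u,g\rangle|\le(2\pi)^d[u]_\sigma\|g\|_\sigma$. We constantly use the inequality $\sigma s^{1/2}\le\tau s+\sigma^2/4\tau$.

For $\La\ge1$, the wave packet at $(x,\xi)$ is
\begin{align*}
\psi^\La_{x,\xi}(y)&:=\sum_{p\in2\pi\zz^d}e^{i\xi\cdot(y-x-p)-\La(y-x-p)^2/2}\\
&\phantom{:}=(2\pi\La)^{-d/2}\sum_{k\in\zz^d}e^{-|k-\xi|^2/2\La}e^{ik\cdot(y-x)}.
\end{align*}
The first formula gives, for complex $w$,
\begin{equation}\label{packet1}
|\psi^\La_{x,\xi}(w)|\le C\exp\Big(-\xi\cdot{\rm Im}\,w+\frac\La2|{\rm Im}\,w|^2-\frac\La2\dist({\rm Re}\,w,x)^2\Big).
\end{equation}
The second one, with $\tau|k|\le\tau|\xi|+\tau^2\La+|k-\xi|^2/4\La$, gives for each $\tau\in(0,1]$
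\begin{equation}\label{packet2}
\|\psi^\La_{x,\xi}\|_\sigma\le e^{C_\tau\sigma^2+\tau(\La+|\xi|)}.
\end{equation}
With the appropriate constant $c_d$, the FBI transform is
\[\mc{T}_\La u(x,\xi):=c_d\La^{d/4}\langle u,\psi^\La_{x,\xi}\rangle=(\pi\La)^{-d/4}\sum_k\hat u(k)e^{-|k-\xi|^2/2\La}e^{ik\cdot x}.\]
Let $\mu_k$ be the probability measure $(\pi\La)^{-d/2}e^{-|k-\xi|^2/\La}d\xi$. For a Borel set $Q\subset\rr^d$, Parseval's formula gives
\begin{equation}\label{parseval}
\int_{\TT\times Q}\mc{T}_\La u\,\overline{\mc{T}_\La g}\,dx\,d\xi=(2\pi)^d\sum_k\mu_k(Q)\hat u(k)\overline{\hat g(k)}.
\end{equation}
In particular $\mc{T}_\La^*\mc{T}_\La={\rm Id}$. For $0<\delta\le\frac14$ and $|\alpha|\ge2$, the mass of $u$ near $\alpha$ is
\[\mc{M}_\delta(u,\alpha):=\sup_{|\alpha|/2\le\La\le2|\alpha|}\|\mc{T}_\La u\|_{L^2(B_\delta(\alpha))}.\]
Apply \eqref{parseval} with $Q=B(\xi,\delta|\xi|)$ and $\La$ in this range. We have $\mu_k(Q)\le Ce^{-c|k|}$ if $|k|>2|\xi|$, and $\mu_k(Q)\ge c_\delta$ if $k=\xi$. Therefore
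\begin{equation}\label{trivial}
\mc{M}_\delta(u,\alpha)\le e^{C\sigma^2+2\sigma|\alpha|^{1/2}}[u]_\sigma,\qquad|\hat u(k)|\le C_\delta\sup_{x\in\TT}\mc{M}_\delta(u,(x,k)).
\end{equation}

We also need cutoffs of Ehrenpreis type, adapted to $\sigma$.
\begin{lemm}\label{l:cutoff}
Let $V\subsetneq\TT$ be open, $\tau\in(0,1)$ and $L\ge1$. There are $C>0$ and a compact set $V'\subset V$ with the following property. For each $\sigma\ge1$ there is $\chi:\TT\to[0,1]$, supported in $V'$ and equal to $1$ where $\dist(\cdot,V^c)\ge\tau$, such that $\|\chi\|_{2\sigma}\le e^{C\sigma^2}$ and, for $|\xi|\le L\La$,
\[\|(1-\chi)\psi^\La_{x,\xi}\|_\sigma\le\exp\Big(C\sigma^2+\tau\La-\frac\La2\dist(x,V^c)^2\Big).\]
\end{lemm}
\begin{proof}
Take a Gevrey function $\chi_0\ge0$ of integral $1$, supported in the unit ball, whose Fourier transform is $\mc{O}(e^{-|\xi|^{1/2}})$. Let $0<a<\tau$. Rescale $\chi_0$ to the ball of radius $a/4n$, keeping its integral, and take its $n$-fold convolution power. The result is supported in the ball of radius $a/4$, and its Fourier transform is bounded by $C^n\exp(-(na|\xi|/4)^{1/2})$. Let $\chi$ be its convolution with the indicator function of $\{\dist(\cdot,V^c)\ge a/2\}$. Taking for $n$ a large multiple of $\sigma^2$, we get $\|\chi\|_{2\sigma/a}\le e^{C_a\sigma^2}$.

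Put $g:=(1-\chi)\psi^\La_{x,\xi}$. By \eqref{packet1} and \eqref{packet2},
\[\|g\|_{L^\infty}\le Ce^{-\La(\dist(x,V^c)-a)_+^2/2},\qquad\|g\|_{2\sigma/a}\le e^{C_a\sigma^2+\La}.\]
Interpolating between the two resulting bounds on each $\hat g(k)$, we find $\|g\|_\sigma\le C\|g\|_{L^\infty}^{1-a}\|g\|_{2\sigma/a}^a$. It remains to take $a$ small.
\end{proof}

\section{Propagation estimates uniform in the viscosity}

Fix $\ell\ge1$ and let $0\le t-s\le\ell$. In this section $S$ denotes the propagator of \eqref{eq} from time $s$ to time $t$, and $\varphi:=\varphi_{t,s}$. Constants may depend on $\ell$, but not on $s,t$.

\subsection{The stochastic flow}
Let $\mathsf{w}$ be a Brownian motion in $\rr^d$, and let $\Phi_{t,s}$ be the flow of $dX=b(t,X)dt+\sqrt{2\eps}\,d\mathsf{w}$, with the same jumps as $\varphi_{t,s}$. With $\Psi:=\Phi_{t,s}^{-1}$, the Feynman--Kac formula reads
\begin{equation}\label{FK}
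Su=\mathbb{E}[u\circ\Psi].
\end{equation}
Between jumps, $X-\sqrt{2\eps}\,\mathsf{w}$ solves an ordinary differential equation whose field is a real translate of $b$. Gronwall's lemma thus has two consequences.

First, for \emph{every} path, $\Psi$ extends holomorphically to a fixed strip, on which $d\Psi$, $(d\Psi)^{-1}$ and $d^2\Psi$ are bounded by a fixed constant. In particular $\|S\|_{L^2\to L^2}\le C$. By \eqref{FK} we also have $\|S\|_{L^\infty\to L^\infty}\le1$.

Second, $\Phi_{t,s}$ and $\Psi$ are within $C\sqrt\eps\sup_{[s,t]}|\mathsf{w}-\mathsf{w}_s|$ of $\varphi$ and $\varphi^{-1}$ in the $C^1$ topology. For fixed $a>0$, these distances exceed $a$ with probability at most $Ce^{-c/\eps}$.

\begin{lemm}\label{l:fourier}
There is $L\ge1$ such that $[Su]_{L\sigma}\le e^{C\sigma^2}[u]_\sigma$. If $s<t$ are integers, then also
\begin{equation}\label{smoothing}
|\widehat{Su}(k)|\le e^{C\sigma^2-c|k|}[u]_\sigma\qquad\text{for }|k|\ge1/(2\eps).
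\end{equation}
\end{lemm}
\begin{proof}
The Fourier matrix of $S$ is $S_{kl}=(2\pi)^{-d}\,\mathbb{E}\int_\TT e^{i(l\cdot\Psi(z)-k\cdot z)}dz$, so $|S_{kl}|\le1$. Deform the contour by $z\mapsto z+i\tau\,d\Psi(z)^Tl/|l|$, with $\tau>0$ small. This gives $|S_{kl}|\le Ce^{-c|l|}$ for $|l|\ge L_0|k|$, if $L_0$ is large. Therefore
\[|\widehat{Su}(k)|\le C\big((1+|k|)^de^{\sigma(L_0|k|)^{1/2}}+e^{C\sigma^2}\big)[u]_\sigma,\]
which proves the first claim.

Next, let $u$ solve \eqref{eq} for times $r\in(0,1]$, let $y\in\rr^d$ be small, and put $\hat w(r,k):=e^{ry\cdot k}\hat u(r,k)$. Then
\[\pl_rw+\big(b(r,x-iry)+iy\big)\cdot\nabla w=\eps\Delta w.\]
The drift here is $b(r,x)+\mc{O}(|y|)$. Hence, in $L^2$ norms,
\[\pl_r\|w\|^2\le C\|w\|^2+C|y|\,\|w\|\,\|\nabla w\|-2\eps\|\nabla w\|^2\le C(1+|y|^2/\eps)\|w\|^2.\]
This computation is valid for the Fourier--Galerkin approximations, and the resulting bound passes to the limit. It follows that $|S_{kl}|\le Ce^{-y\cdot k+C|y|^2/\eps}$ when $s<t$ are integers. For $|k|\ge1/(2\eps)$, take $y=\tau k/|k|$ with $\tau$ small, to get $|S_{kl}|\le Ce^{-c|k|}$. Together with the first part, this gives $|S_{kl}|\le Ce^{-c(|k|+|l|)}$ for all $l$, and \eqref{smoothing} follows.
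\end{proof}

\begin{lemm}\label{l:kernel}
Fix $L\ge1$ and $a>0$. Let $\La,\La'\in[1,L/\eps]$ with $L^{-1}\le\La'/\La\le L$. Let $|\xi|\le L\La$ and $(x',\xi'):=\tilde\varphi^{-1}(x,\xi)$. If $\dist(y,x')+|\zeta-\xi'|/\La\ge a$, then
\[|\langle S\psi^{\La'}_{y,\zeta},\psi^\La_{x,\xi}\rangle|\le Ce^{-c(\La+|\zeta|)}.\]
\end{lemm}
\begin{proof}
By \eqref{FK}, the product is the expectation of
\[I:=\int_{\rr^d}\psi^{\La'}_{y,\zeta}(\Psi(z))\,e^{-i\xi\cdot(z-x)-\La(z-x)^2/2}dz.\]
Put $q(z):=d\Psi(z)^T\zeta-\xi$, and deform the contour by $z\mapsto z+ih(z)$, where $h:=\tau q/(\La+|\zeta|)$. Both $h$ and $dh$ are $\mc{O}(\tau)$. By \eqref{packet1} and Taylor's formula, the new integrand is bounded by
\[C\exp\Big(-h\cdot q+C(\La+|\zeta|)|h|^2-\frac\La2|z-x|^2-\frac{\La'}2\dist(\Psi(z),y)^2\Big).\]
For small $\tau$ this gives $|I|\le Ce^{-cJ}$ for every path, where
\[J:=\inf_z\Big(\frac{|q(z)|^2}{\La+|\zeta|}+\La|z-x|^2+\La\dist(\Psi(z),y)^2\Big).\]
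If $|\zeta|\ge L'\La$ with $L'$ large, then $J\ge c(\La+|\zeta|)$ and we are done.

Let $|\zeta|\le L'\La$. If $J/\La$ and the $C^1$ distance from $\Psi$ to $\varphi^{-1}$ were both small, then $(y,\zeta/\La)$ would be close to $(x',\xi'/\La)$, which is excluded. So $J\ge c\La$ outside an event of probability at most $Ce^{-c/\eps}\le Ce^{-c\La/L}$. On this event we use $|I|\le C$.
\end{proof}

\subsection{Following a wave packet backwards}

\begin{prop}\label{p:prop}
There is $L\ge2$ such that the following estimates hold for each fixed $\delta\in(0,1/(4L)]$ and $\omega'\Subset\omega$.
\begin{itemize}
\item[(a)] If $L\le|\beta|\le1/\eps$ and $\alpha=\tilde\varphi^{-1}\beta$, then
\[\mc{M}_\delta(Su,\beta)\le C\|\mc{T}_{|\alpha|}u\|_{L^2(B_{L\delta}(\alpha))}+e^{C\sigma^2-c|\beta|}[u]_\sigma.\]
\item[(b)] If $|\beta|\ge1/\eps$ and $s<t$ are integers, then $\mc{M}_\delta(Su,\beta)\le e^{C\sigma^2-c|\beta|}[u]_\sigma$.
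\item[(c)] If $\varphi^{-1}(x)\in\omega'$, $1\le\La\le2/\eps$ and $|\xi|\le3\La$, then
\[|\mc{T}_\La Su(x,\xi)|\le\eps^{-C}\|u\|_{L^2(\omega)}+e^{C\sigma^2-c\La}[u]_\sigma.\]
\end{itemize}
\end{prop}
\begin{proof}
(a) Take $L$ so large that $|\alpha|\ge2$ and $\tilde\varphi^{-1}B_\delta(\beta)\subset B_{L\delta/2}(\alpha)$. With $\La':=|\alpha|$ and $Q:=B_{L\delta}(\alpha)$, write
\begin{equation}\label{split}
\mc{T}_\La Su=\mc{T}_\La S\mc{T}_{\La'}^*\mathbf{1}_Q\mc{T}_{\La'}u+\mc{T}_\La S\mc{T}_{\La'}^*\mathbf{1}_{Q^c}\mc{T}_{\La'}u.
\end{equation}
The first term has $L^2$ norm at most $C\|\mc{T}_{\La'}u\|_{L^2(Q)}$. By Lemma \ref{l:kernel} and \eqref{packet2}, the second one is bounded on $B_\delta(\beta)$ by
\[C\La^C[u]_\sigma\int_{\rr^d}e^{-c(\La+|\zeta|)}e^{C_\tau\sigma^2+\tau(\La'+|\zeta|)}d\zeta.\]
For small $\tau$ this is at most $e^{C\sigma^2-c\La}[u]_\sigma$, which proves (a).

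(b) Use \eqref{parseval}. The modes $|k|\ge|\beta|/2$ are bounded by \eqref{smoothing}. The other modes carry a Gaussian weight at most $Ce^{-c|\beta|}$, and for them we use the first claim of Lemma \ref{l:fourier}.

(c) Use \eqref{split} with $\La'=\La$ and $Q=\omega''\times\{|\zeta|\le L'\La\}$, where $\omega'\Subset\omega''\Subset\omega$ and $L'$ is large. The second term is bounded as in (a). For $\gamma\in Q$, split $\psi^\La_\gamma=\chi\psi^\La_\gamma+(1-\chi)\psi^\La_\gamma$, with $\chi$ given by Lemma \ref{l:cutoff} for $V=\omega$ and small $\tau$. Then
\[|\langle u,\psi^\La_\gamma\rangle|\le C\|u\|_{L^2(\omega)}+e^{C\sigma^2-c\La}[u]_\sigma.\]
The volume of $Q$ and the kernel of $\mc{T}_\La S\mc{T}_\La^*$ are bounded by $C\La^C$, so (c) follows.
\end{proof}

From now on we assume (H1). Let $L$ correspond to $\ell=m$, and let $\omega_1\Subset\omega_2\Subset\omega$. Fix $\delta\le\delta_0/L$ so small that $\varphi_t(B(x,\delta))\subset\omega_2$ whenever $t\in[-m,0]$ and $\varphi_t(x)\in\omega_1$. Write $\mc{M}:=\mc{M}_\delta$. We call $\beta$ \emph{terminal} if it is flushed or if $|\beta|\ge1/\eps$.

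\begin{coro}\label{c:step}
Let $u$ solve \eqref{eq} on $[-m,0]$, and let $|\beta|\ge2L$. If $\beta$ is terminal, then
\[\mc{M}(u(0),\beta)\le\eps^{-C}\|u\|_{L^2((-m,0)\times\omega)}+e^{C\sigma^2-c|\beta|}[u(-m)]_\sigma.\]
Otherwise there is $\beta'\in B_{\delta_0}(\kappa^{-1}\beta)$ such that
\[\mc{M}(u(0),\beta)\le C\mc{M}(u(-m),\beta')+e^{C\sigma^2-c|\beta|}[u(-m)]_\sigma.\]
\end{coro}
\begin{proof}
If $|\beta|\ge1/\eps$, use (b). If $|\beta|<1/\eps$ and $\beta$ is flushed, choose $s$ in the corresponding time interval with $\|u(s)\|_{L^2(\omega)}\le C\|u\|_{L^2((-m,0)\times\omega)}$. Then use Lemma \ref{l:fourier} on $[-m,s]$, and (c) on $[s,0]$ with a fixed multiple of $\sigma$.

In the remaining case use (a). The box $B_{L\delta}(\alpha)$ is covered by a bounded number of boxes $B_\delta(\beta')$ with $\beta'\in B_{L\delta}(\alpha)$, and each of them satisfies $|\beta'|/2\le|\alpha|\le2|\beta'|$.
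\end{proof}

Iterating the corollary backwards in time produces a \emph{chain} $\beta_0,\beta_1,\dots$, with $\beta_{i+1}\in B_{\delta_0}(\kappa^{-1}\beta_i)$, which stops at its first terminal element. The definition of $\mc{G}$ and Lemma \ref{l:cone} give
\begin{equation}\label{chain}
\begin{gathered}
\beta_i\notin\mc{G}\ \Longrightarrow\ |\beta_{i+1}|\le|\beta_i|/32,\\
\beta_0\in\mc{G}\ \Longrightarrow\ \beta_i\in\mc{G}\ \text{ and }\ |\beta_i|\ge4^i|\beta_0|/512\ \text{ for all }i.
\end{gathered}
\end{equation}
Indeed, in the second case the first step divides the frequency by at most $128$, and each later step multiplies it by at least $4$. For $\sigma^2\le1/\eps$, put
\[N(\sigma):=\big\lceil\log(1/(\eps\sigma^2))\big\rceil.\]
By \eqref{chain}, a chain with $\beta_0\in\mc{G}$ and $|\beta_0|\ge\sigma^2$ has at most $\frac34N(\sigma)+6$ steps.

\section{Supports of sequences and unique continuation}

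\subsection{A Holmgren theorem for sequences}\label{s:holm}
Consider a sequence of numbers $\sigma\to\infty$ and a sequence of functions $v\in L^2(\TT)$ with $[v]_\sigma\le e^{C\sigma^2}$. We omit the index, and ``eventually'' means for all large indices.

A sequence of numbers is \emph{negligible} if it is $\mc{O}(e^{-M\sigma^2})$ for every $M$. A sequence of functions $g$ is \emph{admissible} if $\|g\|_{2\sigma}\le e^{C\sigma^2}$ for some $C$. We say that $v$ \emph{vanishes} on an open set $V$ if $\langle v,g\rangle$ is negligible for all admissible $g$ supported in $V$. The \emph{support} $\Sigma$ of $v$ is the complement of the union of all such sets $V$.

Admissible sequences form an algebra, which contains the cutoffs of Lemma \ref{l:cutoff}. Using partitions of unity of the form $\chi_i\prod_{j<i}(1-\chi_j)$, we see that $\langle v,g\rangle$ is negligible for every admissible $g$ supported in a fixed compact subset of $\TT\setminus\Sigma$.

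We call $(x_0,\theta_0)\in T^*\TT$ \emph{regular} if it has a neighbourhood $O$, and there is $c>0$, such that for every sufficiently large fixed $R$ we have eventually
\begin{equation}\label{regular}
\sup_{(x,\theta)\in O}|\mc{T}_\La v(x,\La\theta)|\le e^{-c\La},\qquad\La:=R\sigma^2.
\end{equation}
We shall use the entire function $\mc{W}(z):=\int_{\rr^d}v(y)e^{-\La(z-y)^2/2}dy$, which satisfies
\begin{equation}\label{entire}
\mc{W}(x-i\theta)=e^{\La|\theta|^2/2}\langle v,\psi^\La_{x,\La\theta}\rangle.
\end{equation}
By the mean value inequality for $\mc{W}$ on balls of radius $1/\La$, it is enough to check \eqref{regular} with the $L^2(O)$ norm in place of the supremum.

\begin{prop}\label{p:holm}
{\rm (i)} If $(x_0,0)$ is regular, then $x_0\notin\Sigma$.

{\rm (ii)} A unit exterior normal $(x_0,\nu)$ of $\Sigma$ is never regular.
\end{prop}
\begin{proof}
(i) Choose $a>0$ so that $O$ contains $B(x_0,2a)\times B(0,2a)$. Let $g$ be admissible and supported in $B(x_0,a)$. We split $\langle v,g\rangle=\int\mc{T}_\La v\,\overline{\mc{T}_\La g}$ into three parts.

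For the part $|\xi|\ge2a\La$ we use \eqref{parseval}, together with $|\hat v(k)\hat g(k)|\le e^{C\sigma^2-\sigma|k|^{1/2}}$. Separating the modes $|k|\le a\La$ from the others, we get the bound $e^{C\sigma^2}(e^{-c\La}+e^{-c\sigma\La^{1/2}})$.

The part $|\xi|<2a\La$, $x\in B(x_0,2a)$ is at most $e^{C\sigma^2-c\La}$, by \eqref{regular}.

In the remaining part, $|\mc{T}_\La g|\le\La^{d/4}e^{C\sigma^2-a^2\La/2}$ by \eqref{packet1}, and $|\mc{T}_\La v|\le e^{C\sigma^2+a^2\La/4}$ by \eqref{packet2}.

Altogether, $|\langle v,g\rangle|\le\exp((C-c\sqrt R)\sigma^2)$ eventually, with $c,C$ independent of $R$. As $R$ is arbitrarily large, $\langle v,g\rangle$ is negligible.

(ii) Suppose that $(x_0,\nu)$ is regular, with constant $c_0$ in \eqref{regular}. Choose $r\in(0,1)$ such that $\dist(x_0+s\nu,\Sigma)=s$ for $0\le s\le r$. Let $a>0$ be small; the constants $C_1,c_1,r_1$ below do not depend on it. Apply Lemma \ref{l:cutoff} with $V=\TT\setminus\Sigma$ and $\tau=a^2$. For fixed $R$, any sequence $\chi\psi^\La_{x,\La\theta}$ with $|\theta|\le3$ is admissible, by \eqref{packet2}. It is supported in a fixed compact subset of $V$, so its product with $v$ is negligible. Thus, if $R$ is large in terms of $a$, we have eventually
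\begin{equation}\label{gauss}
|\langle v,\psi^\La_{x,\La\theta}\rangle|\le\exp\Big(2a^2\La-\frac\La2\dist(x,\Sigma)^2\Big),\qquad x\in\TT,\ |\theta|\le3.
\end{equation}

For $z'\in\cc^d$ with $|z'|\le a^2$, consider the subharmonic function of $w=s-it$
\[p(w):=\La^{-1}\log|\mc{W}(x_0+z'+w\nu)|+\tfrac12(s^2-t^2).\]
On the rectangle $-a\le s\le r$, $|t|\le2$, formulas \eqref{entire} and \eqref{gauss} give
\[p(w)\le\tfrac12(s^2-s_+^2)+\mc{O}(a^2)\le C_1a^2.\]
By \eqref{regular}, there is $r_1\in(0,r)$ such that $p\le-c_0/2$ on $\{|w+i|\le r_1\}$, provided $a$ is small.

Let $Q:=\{0<s<r,\ |t|<2\}$, and let $D\subset Q$ be the closed disc with centre $r_1/2-i$ and radius $r_1/4$. Let $H$ be harmonic on $Q\setminus D$, equal to $1$ on $\pl D$ and to $0$ on $\pl Q$. By Hopf's lemma, $H(a)\ge c_1a$ for small $a$. If $a<r_1/4$, the maximum principle gives $p(w-a)\le C_1a^2-\frac12c_0H(w)$ on $Q\setminus D$. At $w=a$ we obtain
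\[p(0)\le C_1a^2-\tfrac12c_0c_1a.\]
Fix $a$ so small that the right side is negative. Then $|\mc{W}|\le e^{-c\La}$ on a fixed complex neighbourhood of $x_0$. By \eqref{entire}, $(x_0,0)$ is regular. Since $x_0\in\Sigma$, this contradicts (i).
\end{proof}

\subsection{The inductive estimate}
We now apply this to solutions of \eqref{eq}. The next statement allows the solution to have been much larger in the past, and this is what makes it possible to gain at every step.

\begin{prop}\label{p:main}
Assume {\rm (H1)} and {\rm (H2)}. The following holds for all sufficiently small $\eta>0$. Let $\eps\le\eta$, let $\log(1/\eps)\le\sigma^2\le\sqrt\eta/\eps$, and put $N:=N(\sigma)$. Let $v$ solve \eqref{eq} on $[-Nm,0]$, and write $v_j:=v(-jm)$. If
\begin{equation}\label{hyp}
\|v\|_{L^2((-Nm,0)\times\omega)}\le e^{-\sigma^2/\eta},\qquad[v_j]_{2^{j/2}\sigma}\le e^{2^j\sigma^2}\quad(1\le j\le N),
\end{equation}
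then $[v_0]_\sigma\le1$.
\end{prop}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$. Along it, $\sigma\to\infty$, $N\to\infty$ and $\eps\sigma^2\to0$. Since $\eps^{-1}\le e^{\sigma^2}$, the sequence $\eps^{-C}e^{-\sigma^2/\eta}$ is negligible for every $C$. By Lemma \ref{l:fourier}, $[v_0]_{L\sigma}\le e^{C\sigma^2}$ for some $L$. So Section \ref{s:holm} applies to $v_0$, with $L\sigma$ in place of $\sigma$. Let $\Sigma$ be the support of $v_0$.

\emph{Step 1: decay on $\mc{G}$.} We claim that for each fixed $j\ge0$ there are $M_j,c_j>0$ such that, eventually,
\begin{equation}\label{decay}
\mc{M}(v_j,\beta)\le e^{-c_j|\beta|}+\eps^{-C}e^{-\sigma^2/\eta}\qquad\text{for }\beta\in\mc{G},\ |\beta|\ge M_j\sigma^2.
\end{equation}
Follow the chain issued from $\beta_0=\beta$, using Corollary \ref{c:step} at $\beta_i$ with the parameter $2^{(j+i+1)/2}\sigma$. The chain has at most $\frac34N+6$ steps, so eventually all the indices $j+i+1$ are at most $N$. The accumulated constant is at most $C^N\le\eps^{-C'}$. By \eqref{chain} and \eqref{hyp},
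\[\mc{M}(v_j,\beta)\le\eps^{-C}e^{-\sigma^2/\eta}+\sum_{i\ge0}C^i\exp\big(C2^{j+i}\sigma^2-c4^i|\beta|\big).\]
This gives \eqref{decay} if $M_j$ is a large multiple of $2^j$.

\emph{Step 2: high frequencies.} Let $\beta=(x,k)$ with $|k|\ge M_0\sigma^2$. If $\beta\in\mc{G}$, or if $\beta$ is terminal, then $\mc{M}(v_0,\beta)\le e^{C\sigma^2}$ by \eqref{decay} or by Corollary \ref{c:step}. Otherwise the corollary gives some $\beta'$ with $|\beta'|\le|k|/32$. Applying \eqref{trivial} to $v_1$ with the parameter $\sqrt2\sigma$, we get
\[\mc{M}(v_0,\beta)\le C\mc{M}(v_1,\beta')+e^{C\sigma^2}\le e^{C\sigma^2+\frac12\sigma|k|^{1/2}}.\]
By the second inequality of \eqref{trivial}, there is $M$ such that, eventually,
\begin{equation}\label{high}
|\hat v_0(k)|\le e^{\sigma|k|^{1/2}}\qquad\text{for }|k|\ge M\sigma^2.
\end{equation}

\emph{Step 3: $\Sigma\subset\Gamma$.} Let $x_0\notin\Gamma$. There are $j\ge1$, an interval $I\subset[-jm,0]$ of positive length, a neighbourhood $V$ of $x_0$ and $\omega'\Subset\omega$ such that $\varphi_s(V)\subset\omega'$ for $s\in I$. For each term of the sequence, choose $s\in I$ with $\|v(s)\|_{L^2(\omega)}\le Ce^{-\sigma^2/\eta}$. By Lemma \ref{l:fourier} and \eqref{hyp}, $[v(s)]_{C\sigma}\le e^{C\sigma^2}$. For fixed $R$ we have eventually $\La=R\sigma^2\le1/\eps$. Proposition \ref{p:prop}(c) then gives
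\[|\mc{T}_\La v_0(x,\La\theta)|\le\eps^{-C}e^{-\sigma^2/\eta}+e^{C\sigma^2-c\La},\qquad x\in V,\ |\theta|\le3,\]
with $c,C$ independent of $R$. So $(x_0,0)$ is regular, and $x_0\notin\Sigma$ by Proposition \ref{p:holm}(i).

\emph{Step 4: the exterior normals of $\Sigma$ lie in $\mc{N}$.} Let $(x_0,\nu)\notin\mc{N}$, with $|\nu|=1$. Then $\kappa^{-j}(x_0,\nu)\in\mc{G}$ for some $j\ge0$. Put $\beta:=(x_0,\La\nu)$ with $\La=R\sigma^2$. If $j\ge1$, Proposition \ref{p:prop}(a) on $[-jm,0]$, with a small enough $\delta'>0$, gives eventually
\[\mc{M}_{\delta'}(v_0,\beta)\le C\mc{M}(v_j,\kappa^{-j}\beta)+e^{C\sigma^2-c\La}.\]
For $j=0$ this is trivial. By \eqref{decay}, if $R$ is large, the right side is eventually at most $e^{-c'\La}$, with $c'>0$ independent of $R$. So $(x_0,\nu)$ is regular. By Proposition \ref{p:holm}(ii), it is not an exterior normal of $\Sigma$.

\emph{Step 5: low frequencies.} By Steps 3 and 4 and Lemma \ref{l:attr}(ii), $\Sigma$ is empty. For each term of the sequence, let $k$ maximize $|\hat v_0(k)|$ in the ball $|k|\le M\sigma^2$. The sequence $e^{ik\cdot x}$ is admissible, so this maximum is negligible. Together with \eqref{high}, this gives $[v_0]_\sigma\le1$ eventually, which is a contradiction.
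\end{proof}

\section{Proofs of the main theorems}

\subsection{The cost as a function of time}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $u$ solve \eqref{eq} on $[0,T]$, with $\|u\|_{L^2((0,T)\times\omega)}\le1$. Write $u_n:=u(nm)$; all the statements below concern indices with $nm\le T$. By Lemma \ref{l:carleman} and periodicity, $\|u_n\|_{L^2}\le e^{C_0/\eps}$ for $n\ge1$. Fix $\eta\le\min(C_0^{-2},e^{-20})$ for which Proposition \ref{p:main} holds, and put $\rho:=1+\eta$. Given
\[A\in\big[\eta^{-1}\log(1/\eps),\,C_0/\eps\big],\]
define $n_1:=\lceil\log(1/\eta)\rceil+2$ and
\[A_n:=\max\big(A,\rho^{\,n_1-n}C_0/\eps\big),\qquad\sigma_n^2:=\eta A_n.\]

\emph{Step 1: induction.} We claim that
\begin{equation}\label{induction}
[u_n]_{\sigma_n}\le e^{A_n}\qquad(n\ge1).
\end{equation}
This is clear for $n\le n_1$. Let $n>n_1$, and assume it for all smaller indices. We have $\log(1/\eps)\le\sigma_n^2\le\sqrt\eta/\eps$ and
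\[N(\sigma_n)\le1+\log(1/\eta)+(n-n_1)\le n-1.\]
For $1\le j\le n-1$ we have $A_{n-j}\le\rho^jA_n$. Hence
\[\sigma_{n-j}\le2^{j/2}\sigma_n,\qquad A_{n-j}-A_n\le j\rho^j\eta A_n\le2^j\sigma_n^2.\]
So $v(t):=e^{-A_n}u(nm+t)$ satisfies \eqref{hyp} with $\sigma=\sigma_n$, and Proposition \ref{p:main} gives \eqref{induction}.

\emph{Step 2: return to the uniform norm.} Let $n_2$ be the first index with $A_{n_2}=A$. Put $\sigma^2:=\eta A$, $N:=N(\sigma)\ge10$ and $n_3:=n_2+2N$. Then
\begin{equation}\label{time}
n_3m\le C_1\big(1+\log(C_0/(\eps A))\big)
\end{equation}
for some constant $C_1$. Suppose that $n_3m\le T$, so that $[u_n]_\sigma\le e^A$ for $n_2\le n\le n_3$.

Let $\sigma^2\le|k|\le1/\eps$. Follow the chain issued from $(x,k)$ at time $n_3m$, always with the parameter $\sigma$. If its frequency falls below $\sigma^2$, stop it and use \eqref{trivial}. By \eqref{chain}, it makes at most $N/3+1$ steps outside $\mc{G}$, followed by at most $\frac34N+6$ steps in $\mc{G}$. This is less than $2N$ steps in total. Therefore
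\[|\hat u_{n_3}(k)|\le C^{2N}\big(\eps^{-C}+e^{C\sigma^2+A}\big)\le e^{CA}.\]
The same bound holds for $|k|<\sigma^2$, by \eqref{induction}. For $|k|>1/\eps$, \eqref{smoothing} gives $|\hat u_{n_3}(k)|\le e^{CA-c|k|}$. Summing over $k$ and using the maximum principle, we find $\|u(T)\|_{L^\infty}\le e^{CA}$.

For $T\ge C_1$, take $A:=\max(\eta^{-1}\log(1/\eps),\,C_0e^{1-T/C_1}/\eps)$. Then $n_3m\le T$ by \eqref{time}, and we obtain
\begin{equation}\label{sup}
\|u(T)\|_{L^\infty}\le\eps^{-C}\exp\big(Ce^{-T/C}/\eps\big).
\end{equation}
This proves \eqref{upper} for $T\ge C_1$. For $1\le T\le C_1$, it follows from Lemma \ref{l:carleman}.

\emph{Step 3: lower bounds.} Let $\Omega_\theta$ be the event that $\sqrt{2\eps}\,|\mathsf{w}_t-\mathsf{w}_n|\le\theta$ for all integers $0\le n\le T$ and all $t\in[n,n+1]$. Then
\begin{equation}\label{event}
\mathbb{P}(\Omega_\theta^c)\le CTe^{-c\theta^2/\eps}.
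\end{equation}
Suppose that $U$ is open and that, on $\Omega_\theta$, the set $\Phi_{t,0}(U)$ misses $\omega$ for $0\le t\le T$. The solution with $u(0)=\mathbf{1}_U$ is $u(t,x)=\mathbb{P}(x\in\Phi_{t,0}(U))$. It is at most $\mathbb{P}(\Omega_\theta^c)$ on $(0,T)\times\omega$, whereas $\int u(T)\ge e^{-CT}\vol(U)$. Hence
\[\mc{C}(T,\eps)\ge\vol(U)\exp(c\theta^2/\eps-CT).\]
In case (a), Gronwall's lemma allows us to take $\theta=e^{-CT}$, and for $U$ the ball of radius $\theta$ around the initial point of the trajectory. In case (b), take $U$ as in the definition of an attractor. Replacing it by $F^{np}(U)$ with $n$ large, we may assume that its trajectories stay at a positive distance from $\omega$ during $[0,p]$. For a small $\theta$ independent of $T$, the random flow then maps $U$ into itself every $p$ periods without meeting $\omega$.
\end{proof}

\subsection{Incompressible flows}
We now assume the hypotheses of Theorem \ref{th1}. We have seen that (H1) holds, and so does (H2). Indeed, if $U\ne\emptyset$ is open and $F^p(\overline U)\subset U$, then the open set $U\setminus F^p(\overline U)$ has volume zero and is empty. So $U$ is closed and equals $\TT$. The only attractor is thus $\TT$, which is not contained in $K$.

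To remove the factor $\eps^{-C}$ we use a perturbed form of the classical escape estimate \cite{BoRu,Yo}.

\begin{lemm}\label{l:escape}
There are $a,\lambda,C>0$ with the following property. Let $G_1,\dots,G_n$ be diffeomorphisms which are $a$-close to $F$ in $C^1$. Then the set of $x$ such that $\dist(G_i\circ\dots\circ G_1(x),K)<a$ for $0\le i\le n$ has volume at most $Ce^{-\lambda n}$.
\end{lemm}
\begin{proof}
We may assume that $K\ne\emptyset$. Use a continuous metric over $K$ for which $E_u\perp E_s$, and for which $dF|_{E_s}$ and $dF^{-1}|_{E_u}$ are strict contractions. Let $J:=|\det dF|_{E_u}|$, and let $P$ be the topological pressure of $-\log J$ for $F|_K$.

We first show that $P<0$. Since $F|_K$ is expansive, there is an invariant measure $\mu$ on $K$ with $P=h_\mu(F)-\int\log J\,d\mu$. If $P\ge0$, then by Ruelle's inequality the entropy of $\mu$ equals the integral of the sum of its positive Lyapunov exponents. By \cite[Theorem A and Corollary 6.1.4]{LeYo}, the conditional measures of $\mu$ on unstable manifolds then have positive densities. So $\supp\mu$ is a union of unstable manifolds, and its exterior normals annihilate $E_u$. By Lemma \ref{l:attr}(i) with $p$ large, it is an attractor, against (H2). We may thus write $P=-4\lambda$ with $\lambda>0$.

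Let $a\le r$, with $r$ small. Given $z_0,\dots,z_n\in K$, let $Y$ be the set of $x$ such that $G_i\circ\dots\circ G_1(x)\in B(z_i,r)$ for all $i$. We claim that
\begin{equation}\label{volume}
\vol(Y)\le Ce^{\lambda n}\prod_{i<n}J(z_i)^{-1}.
\end{equation}
If $Y\ne\emptyset$, then $\dist(F(z_i),z_{i+1})\le Cr$. Use linear coordinates $(x_u,x_s)\in E_u(z_i)\oplus E_s(z_i)$ near $z_i$. On $B(z_i,r)$, the differential $dG_{i+1}$ is then uniformly close, as $r\to0$, to a constant block diagonal hyperbolic matrix whose unstable block has determinant $\pm J(z_i)$. So $G_{i+1}$ preserves the cone $|x_s|\le|x_u|$ and expands the $u$-component in it, both for tangent vectors and for chords. On each slice $Y\cap\{x_s={\rm const}\}$, the $u$-component of $G_n\circ\dots\circ G_1$ is therefore injective. Its Jacobian is at least $e^{-\lambda n}\prod_{i<n}J(z_i)$, and its image is bounded. Fubini's theorem gives \eqref{volume}.

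By the definition of pressure, for some large $q$ there is a $(q,r/2)$-spanning set $\mc{E}\subset K$ with $\sum_{z\in\mc{E}}\prod_{i<q}J(F^iz)^{-1}\le e^{-3\lambda q}$. Take $a$ small in terms of $q$ and $r$. Then each block of $q$ consecutive points of the orbits under consideration stays $r$-close to the orbit of some $z\in\mc{E}$. It remains to sum \eqref{volume} over the choices of these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The lower bound follows from Theorem \ref{th2}(a). For the upper bound, let $\|u\|_{L^2((0,T)\times\omega)}\le1$. By \eqref{sup}, there is an integer $T_1\le C\log(1/\eps)$ with $\|u(T_1)\|_{L^\infty}\le\eps^{-C}$. Take $a$ from Lemma \ref{l:escape}, and take $\ell,t_0,\omega_0$ from \eqref{exit} for the $a$-neighbourhood of $K$. Let $T_2:=T_1+n+2\ell$, with $n$ to be chosen, and assume that $T\ge T_2$. By averaging over translations, we find a grid $(t_i)$ of step $t_0$ in $[T_1,T_2]$ such that
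\[\sum_i\|u(t_i)\|_{L^2(\omega)}^2\le1/t_0.\]

Let $u^\flat$ start from $u(T_1)$ and evolve by \eqref{eq}, except that it is multiplied by $\mathbf{1}_{\omega^c}$ at each time $t_i$. At these times, $u-u^\flat$ is unchanged outside $\omega$ and is reset to $u(t_i)$ in $\omega$. Between them its $L^2$ norm does not increase, by incompressibility. Hence
\[\|u(T_2)-u^\flat(T_2)\|_{L^2}^2\le1/t_0.\]

Let $Y$ be the random set of the positions at time $T_2$ of those trajectories of $\Phi$ which lie outside $\omega$ at all the times $t_i$. By \eqref{FK}, $|u^\flat(T_2,x)|\le\eps^{-C}\,\mathbb{P}(x\in Y)$. Fix a small $\theta$, and consider the event $\Omega_\theta$ of \eqref{event} with $T_2$ in place of $T$. On this event the random period maps are $a$-close to $F$. Moreover, by \eqref{exit}, the trajectories defining $Y$ are $a$-close to $K$ at all integer times in $[T_1+\ell,T_2-\ell]$. As $\Phi$ preserves volume, Lemma \ref{l:escape} gives
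\[\|u^\flat(T_2)\|_{L^2}^2\le\eps^{-2C}\,\mathbb{E}\vol(Y)\le C\eps^{-2C}\big(e^{-\lambda n}+T_2e^{-c/\eps}\big).\]
This is at most $1$ for small $\eps$, if $n$ is the integer part of a large multiple of $\log(1/\eps)$. Then $\|u(T)\|_{L^2}\le\|u(T_2)\|_{L^2}\le1+t_0^{-1/2}$, which completes the proof.
\end{proof}

\appendix
\section{A Carleman estimate with small viscosity}

The induction starts from the following bound. It is the Fursikov--Imanuvilov estimate \cite{FuIm} with the dependence on $\eps$ found in \cite{GuLe}. We include a proof for the torus.

\begin{lemm}\label{l:carleman}
There is $C_0\ge1$ such that $\mc{C}(1,\eps)\le e^{C_0/\eps}$.
\end{lemm}
\begin{proof}
We may assume that $u(0)$ is real and smooth. We work on an interval $(0,t_1)$ on which $b$ is $C^1$. Take $q\in C^\infty(\TT;[0,1])$ with all its critical points in $\omega$; it is obtained by composing a Morse function with a diffeomorphism. For parameters $\lambda,s\ge1$, put
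\[\vartheta:=\frac1{t(t_1-t)},\qquad\phi:=\frac{s\vartheta}\eps\big(e^{\lambda q}-e^{2\lambda}\big),\qquad\mu:=s\lambda\vartheta e^{\lambda q},\]
so that $\eps\nabla\phi=\mu\nabla q$. Then $w:=e^\phi u$ solves $\mc{S}w+\mc{A}w=0$, where
\begin{gather*}
\mc{S}:=-\eps\Delta-V,\qquad V:=\eps|\nabla\phi|^2+\pl_t\phi+b\cdot\nabla\phi+\tfrac12\divv b,\\
\mc{A}:=\pl_t+Y\cdot\nabla+\tfrac12\divv Y,\qquad Y:=b+2\mu\nabla q.
\end{gather*}
Integrating by parts over $(0,t_1)\times\TT$, we get
\[2\langle\mc{S}w,\mc{A}w\rangle=2\eps\int\nabla Y(\nabla w,\nabla w)+\int\Big((\pl_t+Y\cdot\nabla)V-\frac\eps2\Delta\divv Y\Big)w^2.\]
Take $s$ large in terms of $\lambda$, and use $|\vartheta'|\le C\vartheta^2$ and $|\vartheta''|\le C\vartheta^3$. With $C$ independent of $\lambda,s,\eps$, we have $\nabla Y\ge-C\mu$ as a quadratic form, $|V|\le C\mu^2/\eps$, and
\[(\pl_t+Y\cdot\nabla)V-\frac\eps2\Delta\divv Y\ge\frac{\mu^3}\eps\big(4\lambda|\nabla q|^4-C\big).\]
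The main term here comes from $2\mu\nabla q\cdot\nabla(\mu^2|\nabla q|^2)/\eps$. We also have
\[\eps\int\mu|\nabla w|^2\le\langle\mc{S}w,\mu w\rangle+\frac C\eps\int\mu^3w^2.\]
Insert these bounds in $\|\mc{S}w\|^2+2\langle\mc{S}w,\mc{A}w\rangle\le0$. By the Cauchy--Schwarz inequality,
\[\int\mu^3\big(4\lambda|\nabla q|^4-C\big)w^2\le0.\]
Fix $\lambda$ large, and then $s$. Since $|\nabla q|\ge c$ outside $\omega$, we obtain
\[\int_0^{t_1}\!\!\int_\TT\mu^3e^{2\phi}u^2\le C\int_0^{t_1}\!\!\int_\omega\mu^3e^{2\phi}u^2.\]
The weight $\mu^3e^{2\phi}$ is bounded above, and it is at least $e^{-C/\eps}$ for $t_1/3\le t\le2t_1/3$. We conclude with $\|u(1)\|_{L^2}\le C\|u(t)\|_{L^2}$.
\end{proof}

\end{document}
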